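# Spectrum of the infinite transfer matrix of the boundary $U_{q,p}(A_{N-1}^{(1)})$ face model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojima constructed a boundary state and its excitations for the infinite transfer matrix $T_B$ of the boundary $U_{q,p}(A_{N-1}^{(1)})$ face model. We solve the converse problem. We determine all eigenvalues of $T_B$ on the Fock vectors on which products of vertex operators converge, and we prove that the boundary state is unique. For generic heights we determine all eigenvectors: every $n$-particle eigenvalue has multiplicity exactly $N^n$.

## 1 Introduction

To diagonalize a transfer matrix one has to produce eigenvectors, and then show that none is missing. On a finite lattice the second step can rest on counting dimensions, as in [MTV]. The vertex operator approach [JM] works directly on the infinite lattice, where no such count is available.

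For models with a boundary, this approach began with the XXZ chain [JKKKM]. There the boundary state is the exponential of a quadratic form in bosons, and type-II vertex operators create further eigenvectors from it. The construction was extended to the ABF model in [MW] and to the $U_q(A_{N-1}^{(1)})$ chain in [FK]. Kojima [K1] generalized both to the $U_{q,p}(A_{N-1}^{(1)})$ face model. Later work treats superalgebras [K3] and triangular boundaries [BB, BK]. All these papers construct eigenvectors. That the excitations form a basis is asserted without proof in [K2] and stated as an expectation in [K3]. We know of no classification of the eigenvectors in this approach, even for $N=2$.

This paper gives such a classification for the model of [K1]. We work with *regular* vectors, on which products of vertex operators converge (Definition 2.1). We assume nothing about the form of the vector or of the eigenvalue.

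* For all parameters allowed in [K1], and more generally under (2.1), we find every eigenvalue in every sector. We also show that the boundary state of [K1] spans its eigenspace (Theorem 4.1).
* For generic heights we find every eigenspace. It is obtained from the type-II excitations, and its dimension is a multinomial coefficient, even when rapidities coincide (Theorem 4.2).

At the integral heights of [K1] we obtain the multiplicity only in the sector of Theorem 4.1(ii). As in [K1], the results concern Fock spaces. We do not prove the BRST description of the restricted space of states, or a Plancherel formula.

The main step is to convert the eigenvalue problem, by Wiener–Hopf factorization, into linear equations with finitely many terms each. Several other ideas are borrowed. Eigenvalues have long been derived from functional relations and assumed analyticity [KZ, MW]; here the analyticity is proved, by fusing boundary weights as in [MN]. Bounding coinvariants by leading terms is a method of conformal field theory [FKLMM]. The cancellation of poles in Proposition 3.1 is of the kind known for $qq$-characters [Ne].

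Section 2 formulates the problem and Section 3 gives the free field realization. Section 4 states the main results and determines the spectrum. Section 5 computes the multiplicities. The appendix collects formulae.

## 2 Infinite transfer matrix

### 2.1 Notation

Fix $0<x<1$ and integers $N\ge2$, $r\ge N+2$. Put $p=x^{2r}$, $t=x^{2r-2}$, $z=x^{2u}$ and $z^a=x^{2au}$. We write $(z)_s=(z;p)_s$, $(aw^\pm)_s=(aw)_s(a/w)_s$, and
$$\theta(z)=(z)_\infty(p/z)_\infty,\quad \{z\}=(z;p,x^{2N})_\infty,\quad [u]=x^{u^2/r-u}(p)_\infty\theta(z),\quad [a]_x=\frac{x^a-x^{-a}}{x-x^{-1}},$$
$$\eta(z|b)=\frac{(p/bz)_\infty}{(b/z)_\infty},\qquad \gamma(z)=\frac{(pz/x)_\infty}{(xz)_\infty},\qquad \tau(z)=\frac{(x^{N+1}z;x^{2N})_\infty}{(x^{N-1}z;x^{2N})_\infty}.$$
A function or series in $z$ is *symmetric* if it is invariant under $z\to1/z$.

Let $\bar\epsilon_1,\dots,\bar\epsilon_N$ be the weights of the vector representation of $sl_N$, and let $P$ be the lattice they span. For a complex weight $k$, put $k_\mu=(k|\bar\epsilon_\mu)$ and $k_{\mu\nu}=k_\mu-k_\nu$. The boundary is specified by complex numbers $c_1,\dots,c_N$. We put $b_\mu=x^{2c_\mu}$ and assume throughout that
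$$p<|b_\mu|<1,\qquad b_\mu\ne b_\nu\quad(\mu\ne\nu).\tag{2.1}$$
The height at the boundary is $k=-\sum_\mu c_\mu\bar\epsilon_\mu$. The setting of [K1] is $k=a+\rho$ with $a\in P^+_{r-N}$, and $c_\mu=c+k_{1\mu}$ with $0<c<1$. It satisfies (2.1).

### 2.2 Yang–Baxter equation

For $I\subset\{1,\dots,N\}$ with $|I|=j$, let $\mathcal V_I$ be the space of arrays $G_{\mu_j\cdots\mu_1}$ indexed by the orderings of $I$. The face weights of [JMO] act on it by $W_i(u)=R(u)\overline W_i(u)$, $1\le i<j$. With $(\mu,\nu)=(\mu_{i+1},\mu_i)$,
$$(\overline W_i(u)G)_{\cdots\mu\nu\cdots}=\frac{[u][k_{\mu\nu}-1]}{[u-1][k_{\mu\nu}]}G_{\cdots\nu\mu\cdots}+\frac{[u-k_{\mu\nu}][1]}{[u-1][k_{\mu\nu}]}G_{\cdots\mu\nu\cdots},$$
$$R(u)=z^{2\delta}\frac{\varphi(1/z)}{\varphi(z)},\qquad\varphi(z)=\frac{\{x^2z\}\{x^{2N-2}pz\}}{\{pz\}\{x^{2N}z\}},\qquad\delta=\frac{(r-1)(N-1)}{2rN}.$$
They satisfy the Yang–Baxter equation and $W_i(u)W_i(-u)=1$. Two more facts can be read off.

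**(W1)** $R(u)$ and $W_i(u)$ are holomorphic for $-1<\operatorname{Re}u<N$. The pole of $\overline W_i$ at $u=1$ is cancelled by a zero of $R$.

**(W2)** The image of $\overline W_i(-1)$ is the space of arrays invariant under $\mu_i\leftrightarrow\mu_{i+1}$. Indeed, each $2\times2$ block has equal rows, and $[k_{\mu\nu}\pm1]$ do not both vanish.

### 2.3 Boundary Yang–Baxter equation

For $|I|=j$ define
$$H_I(z)=\exp\Big(\sum_{s>0}\frac{\mathsf e_j(s)}{s}z^{-2s}\Big)\prod_{\nu=1}^N\frac{\{x^{1-j}b_\nu/z\}\{x^{2N+j-1}p/b_\nu z\}}{\{x^{1+j}b_\nu/z\}\{x^{2N-j-1}p/b_\nu z\}}\prod_{\nu\in I}\eta(z|x^{1-j}b_\nu),$$
$$\mathsf e_j(s)=-\frac{[(r-N-1)s]_x[js]_x[(N-j)s]_x}{[rs]_x[s]_x[2Ns]_x}.$$
The exponential is a ratio of infinite products, and its series converges for $|z|>x^{N+1}$. We have $H_I=1$ for $j=0,N$. Condition (2.1) gives:

**(H)** For $1\le j<N$, the function $H_I$ is holomorphic in $|z|\ge x^{j+1}$ and has no zero in $|z|\ge x^{1-j}$.

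Write $H_\mu=H_{\{\mu\}}$. The boundary weights are
$$K_\mu(u)=z^{2\delta-2k_\mu/r}\,H_\mu(z)/H_\mu(1/z).\tag{2.2}$$
These are the weights of [K1], whose function $h$ is our $H_1$. Up to a factor independent of $\mu$ they equal $[c_\mu+u]/[c_\mu-u]$, so they solve the boundary Yang–Baxter equation [BFKZ]. We let $K(u)$ act on $\mathcal V_I$ as multiplication by $K_{\mu_1}(u)$.

The signed permutations of $\mathbf u=(u_j,\dots,u_1)$ are generated by $\mathsf s_0:u_1\mapsto-u_1$ and $\mathsf s_i:u_i\leftrightarrow u_{i+1}$. The two Yang–Baxter equations and unitarity say that matrices $M_{\mathsf g}$ are consistently defined by
$$M_{\mathsf s_0}=K(u_1),\qquad M_{\mathsf s_i}=W_i(u_{i+1}-u_i),\qquad M_{\mathsf g\mathsf g'}(\mathbf u)=M_{\mathsf g}(\mathbf u)M_{\mathsf g'}(\mathsf g^{-1}\mathbf u).\tag{2.3}$$

### 2.4 Vertex operator

Each Fock space $\mathcal F_{l,k}$ is a copy of the graded oscillator space $\mathcal F$ of Section 3, with zero mode $\pi=rl-(r-1)k$. The vertex operators $\phi_\mu(u):\mathcal F_{l,k}\to\mathcal F_{l,k+\bar\epsilon_\mu}$ have the following properties [AJMP, §3.3; K1, §2.4].

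**(1) Commutation relation.** The products $G_{\mu\nu}(u_2,u_1)=\phi_\mu(u_2)\phi_\nu(u_1)$ satisfy $G(u_2,u_1)=W_1(u_2-u_1)G(u_1,u_2)$, with $\pi$ in place of $k$. For $\mu=\nu$, replace $W_1$ by $R$. If $l-k\in P$, then $\pi$ and $k$ give the same weights.

**(2) Fusion.** For $I=\{i_1<\dots<i_j\}$ put
$$\phi_I(u)=\sum_{\sigma\in S_j}\operatorname{sgn}\sigma\;\phi_{i_{\sigma(1)}}\big(u-\tfrac{j-1}2\big)\cdots\phi_{i_{\sigma(j)}}\big(u+\tfrac{j-1}2\big).$$
Then $\phi_{\{1,\dots,j\}}(u)=C\prod_{\mu<\nu\le j}[\pi_{\mu\nu}]\;z^{e}\,U_j(z)$, where $C\ne0$ and $e$ are independent of $u$, and $U_j$ is defined in Section 3.1. For $j=N$ we have $z^eU_N=1$.

**(3) Inversion relations.** The dual operator $\phi^*_\mu(u)$ is a scalar multiple of $\phi_{\{1,\dots,N\}\setminus\{\mu\}}(u-N/2)$, and
$$\sum_\mu\phi^*_\mu(u)\phi_\mu(u)=1,\qquad\phi_\mu(u)\phi^*_\nu(u)=\delta_{\mu\nu}.$$

In [AJMP] the weights $l,k$ are integral. The proofs use contractions and theta function identities in which $\pi$ is a free variable, so the relations hold for complex $\pi$. They are used in this form for the unrestricted model, for example in [FHSY].

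### 2.5 Boundary transfer matrix

Let $\mathcal F^*$ be the restricted dual of $\mathcal F$. Its full dual $\widehat{\mathcal F}$ is the completion of $\mathcal F$ by degree, in which boundary states lie. Put
$$\Omega_L=\{(u_L,\dots,u_1):\ \operatorname{Re}u_a\le0,\ \ \operatorname{Re}(u_a-u_b)\le N-1\text{ for }a>b\}.$$
This set contains the *chamber* $\operatorname{Re}u_L\le\dots\le\operatorname{Re}u_1\le0$ of radial ordering.

**Definition 2.1.** A vector $v\in\widehat{\mathcal F}_{l,k}$ is *regular* if each series $\langle f|\phi_{\mu_L}(u_L)\cdots\phi_{\mu_1}(u_1)|v\rangle$, with $L\ge1$ and $\langle f|\in\mathcal F^*$, converges absolutely in a neighbourhood of $\Omega_L$. These are formal Laurent series in the $z_a=x^{2u_a}$, times fixed powers.

For $l\in k+P$, the transfer matrix of [K1] is
$$T_B(u)=\sum_{\mu=1}^N\phi^*_\mu(u)K_\mu(u)\phi_\mu(-u).$$
It is defined on regular vectors when $\operatorname{Re}u=0$. An *eigenvector* is a regular $v\neq0$ with $T_B(u)v=\Lambda(u)v$ for all such $u$.

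The points $(u,u-N+1,\dots,u-1,\pm u)$ lie in $\Omega_{N+1}$, so both inversion relations may be applied to regular vectors. Hence, as in [K1], the eigenvalue equation is equivalent to
$$K_\mu(u)\phi_\mu(-u)v=\Lambda(u)\phi_\mu(u)v\qquad(1\le\mu\le N).\tag{2.4}$$

## 3 Free field realization

### 3.1 Boson

Put $\sigma_s=[(r-1)s]_x/[rs]_x=x^s(1-t^s)/(1-p^s)$. We use two bases $\alpha^j_s$, $\omega^j_s$ $(1\le j<N,\ s\ne0)$ of the oscillators:
$$[\omega^i_s,\alpha^j_{s'}]=s\sigma_s\delta_{ij}\delta_{s+s',0},\qquad\alpha^j_s=(x^s+x^{-s})\omega^j_s-\omega^{j-1}_s-\omega^{j+1}_s,\qquad\omega^0_s=\omega^N_s=0.$$
The $\alpha^j_s$ are those of [K1], and $\mathcal F=\mathbb C[\alpha^j_{-s}:s>0]|0\rangle$. For $O(z)={:}\exp\sum_{s\ne0}a_sz^{-s}/s{:}$, we write $O_-(z)$ and $O_+(z)$ for the creation and annihilation parts. The operators $U_j,\ F_j,\ V,\ E_j$ are given respectively by
$$a_s=-\omega^j_s,\qquad\alpha^j_s,\qquad\omega^{N-1}_s/\sigma_s,\qquad-\alpha^j_s/\sigma_s.$$
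Their contractions are listed in (A.1).

### 3.2 Vertex operator

Let $y_\mu=x^{-2\pi_\mu}$, up to a common factor. Normal ordering in [AJMP, (3.12)] gives $\phi_\mu(u)=C_\mu(\pi)z^{\delta-\pi_\mu/r}\Phi_\mu(z|y)$ with $C_\mu(\pi)\neq0$, where
$$\Phi_\mu(z|y)=\oint\prod_{j<\mu}\frac{dw_j}{2\pi iw_j}\,\kappa(\zeta_j|y_j/y_\mu)\;{:}U_1(z)F_1(w_1)\cdots F_{\mu-1}(w_{\mu-1}){:}=\sum_s\Phi_{\mu,s}z^{-s}.\tag{3.1}$$
Here $w_0=z$, $\zeta_j=w_j/w_{j-1}$, and $x<|\zeta_j|<1/x$ on the contours. The mode $\Phi_{\mu,s}$ lowers degree by $s$. The kernel and its expansion, given by Ramanujan's ${}_1\psi_1$ sum [GR, §5.2], are
$$\kappa(\zeta|Y)=\frac{\theta(xY\zeta)}{(x\zeta^\pm)_\infty}=\sum_{s\in\mathbb Z}\kappa_s(Y)\zeta^s,\qquad\kappa_s(Y)=x^s\frac{(Y)_s(p/Y)_\infty(x^2p^sY)_\infty}{(p)_\infty(x^2)_\infty}.\tag{3.2}$$

For $m\in\mathbb Z^N$ put $l(m)=k-\sum m_\mu\bar\epsilon_\mu$ and $|m|=\sum m_\mu$. On $\mathcal F_{l(m),k}$ we have
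$$y_\mu=b_\mu p^{m_\mu},\qquad -\pi_\mu/r=-k_\mu/r+m_\mu-|m|/N.\tag{3.3}$$
We write $p_\mu y$ and $t_\mu y$ for the result of multiplying $y_\mu$ by $p$ and by $t$. The operator $\phi_\mu$ changes $y$ to $t_\mu y$.

### 3.3 Type-II vertex operator

This subsection is needed only for Theorem 4.2. Call $y$ *generic* if the ratios $y_i/y_{i+1}$ are algebraically independent over $\mathbb Q(x)$. For such $y$, put $\bar\Phi_\mu=\Phi_\mu/\prod_{j<\mu}\kappa_0(y_j/y_\mu)$. It is obtained from the normal product in (3.1) by the linear substitution
$$\zeta_j^{-s}\mapsto x^s\frac{(Y;p)_s}{(x^2Y;p)_s},\qquad Y=y_j/y_\mu.\tag{3.4}$$
Similarly, put $w'_N=\xi$ and $\zeta'_j=w'_j/w'_{j+1}$. We define $\Psi_\nu(\xi|y)$ from ${:}V(\xi)E_{N-1}(w'_{N-1})\cdots E_\nu(w'_\nu){:}$ by
$$(\zeta'_j)^{-s}\mapsto x^s\frac{(Y';t^{-1})_s}{(x^2Y';t^{-1})_s},\qquad Y'=y_\nu/y_{j+1}.\tag{3.5}$$
It maps $\mathcal F_{l,k}$ to $\mathcal F_{l-\bar\epsilon_\nu,k}$, and so changes $y$ to $p_\nu y$.

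These operators are modelled on the type-II operators of [FKQ]. We need their commutation with $\Phi_\mu$ coefficient by coefficient, which is stronger than an identity of meromorphic functions.

**Proposition 3.1.** *There are nonzero rational functions $C_{\mu\nu}(y)$ such that, as formal series in $z$ and $\xi$,*
$$\frac{\bar\Phi_\mu(z|p_\nu y)\Psi_\nu(\xi|y)}{\tau(\xi/z)}=C_{\mu\nu}(y)\Big(\frac\xi z\Big)^{\delta_{\mu\nu}}\frac{\Psi_\nu(\xi|t_\mu y)\bar\Phi_\mu(z|y)}{\tau(z/\xi)}.$$

*Proof.* By (A.1), the left side results from applying (3.4) and (3.5) to $QO$. Here $O$ is the normal product of all the exponentials, whose matrix elements are Laurent polynomials, and
$$Q=\frac{\prod_{0\le i<\mu,\ \nu\le j\le N,\ |i-j|=1}(1-w'_j/w_i)}{\prod_{\nu\le j<\mu}(1-xw'_j/w_j)(1-w'_j/xw_j)}$$
is expanded in powers of $\xi/z$. The parameters are $Y_j=p^{\delta_{j\nu}-\delta_{\mu\nu}}y_j/y_\mu$ and $Y'_j=y_\nu/y_{j+1}$. We compare the two sides as power series in the $y_i/y_{i+1}$. Their coefficients are continuous in $r$, so in this proof we may take $r$ irrational.

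The series $S_p(Y)=\sum_{d\ge0}\frac{(x^2;p)_d}{(p;p)_d}Y^d$ satisfies $S_p(p^sY)/S_p(Y)=(Y;p)_s/(x^2Y;p)_s$. Multiply by $\prod S_p(Y_j)\prod S_{1/t}(Y'_j)$. The substitutions then become a sum over $d_j,d'_j\ge0$, with points and weights
$$\zeta_j=x^{-1}p^{-d_j},\quad\zeta'_j=x^{-1}t^{d'_j},\qquad\prod_j\frac{(x^2;p)_{d_j}}{(p;p)_{d_j}}Y_j^{d_j}\prod_j\frac{(x^2;t^{-1})_{d'_j}}{(t^{-1};t^{-1})_{d'_j}}(Y'_j)^{d'_j}.$$
Each monomial in the $y_i/y_{i+1}$ receives finitely many terms. We claim that their sum has no pole at $\xi/z\in\mathbb C^\times$.

The possible poles are (a) $w_j=xw'_j$ and (b) $w_j=w'_j/x$. A factor of the numerator cancels (a) if $d'_j=0$ or $d_{j+1}=0$, and cancels (b) if $d_j=0$ or $d'_{j-1}=0$. Conditions on indices that do not occur are omitted. We have
$$\frac{w_{j+1}/w'_{j+1}}{w_j/w'_j}=p^{-d_{j+1}-1}t^{d'_j+1}.$$
So two poles of one term coincide only if they are (a) at $j$ and (b) at $j+1$, with $d_{j+1}=d'_j=0$. In that case two factors of the numerator vanish. Thus the remaining poles are simple.

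The move $(w_j,w'_j)\to(w_j/p,\,w'_j/t)$ matches the remaining poles (a) bijectively with the remaining poles (b), at the same value of $\xi/z$. At the pole it leaves $O$ unchanged, because $x^{-s}(1-p^s)=(1-t^s)/\sigma_s$. Its effect on the weights and on the numerator of $Q$ is as follows.

| Change in the weight | Factor of $Q$ | Combined ratio |
|---|---|---|
| $d_j\to d_j+1$ | $1-w'_j/w_{j-1}$ | $Y_j/t$ |
| $d_{j+1}\to d_{j+1}-1$, if $j<\mu-1$ | $1-w'_j/w_{j+1}$ | $1/Y_{j+1}$ |
| $d'_j\to d'_j-1$ | $1-w'_{j+1}/w_j$ | $1/Y'_j$ |
| $d'_{j-1}\to d'_{j-1}+1$, if $j>\nu$ | $1-w'_{j-1}/w_j$ | $pY'_{j-1}$ |

The nonvanishing factor of the denominator contributes $(1-x^{-2})/(1-x^2)=-t/p$. The product of all the ratios is $-1$, which proves the claim.

The sum is therefore a Laurent polynomial, and we may expand $Q$ in powers of $z/\xi$ instead. Now $Q$ is the corresponding factor for the opposite order, multiplied by
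$$1\quad(\mu<\nu),\qquad-\frac\xi z\,\frac{\prod_j\zeta'_j}{\prod_j\zeta_j}\quad(\mu=\nu),\qquad\frac{\zeta_\nu}{\zeta'_{\mu-1}}\quad(\mu>\nu).$$
Up to powers of $x$, a factor $\zeta_j^{\pm1}$ changes $Y_j$ to $p^{\mp1}Y_j$, and a factor $(\zeta'_j)^{\pm1}$ changes $Y'_j$ to $t^{\pm1}Y'_j$. This gives the parameters of the right side. The ratios of the series $S$ give $C_{\mu\nu}$. Q.E.D.

## 4 Spectrum

### 4.1 Main result

For $n\ge0$ and $\xi=(\xi_1,\dots,\xi_n)$, put
$$\lambda_\xi(z)=\prod_{i=1}^n\tau(\xi_i/z)\,\tau(1/\xi_iz),\qquad\Lambda_\xi(u)=z^{2n/N}\frac{\lambda_\xi(1/z)}{\lambda_\xi(z)}.$$
We call $\xi$ *admissible* if $x^{N-1}<|\xi_i|<x^{1-N}$ for all $i$. For $1\le j<N$ define $h_j$ and $D_j(s)$ by
$$h_j(z)=H_{\{1,\dots,j\}}(z)\prod_{a=1}^j\lambda_\xi(x^{j+1-2a}z)=\varphi_j(z^{-2})^{1/2}\exp\Big(-\sum_{s>0}\frac{D_j(s)}sz^{-s}\Big),$$
where $\varphi_j$ is given in (A.1). Put
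$$|\xi\rangle_B=\exp\Big(\sum_{s>0}\sum_{j=1}^{N-1}\frac{\alpha^j_{-s}}{s\sigma_s}\big(D_j(s)-\tfrac12\omega^j_{-s}\big)\Big)|0\rangle\in\widehat{\mathcal F}_{k-n\bar\epsilon_N,\,k}.$$
For $n=0$ this is the boundary state $|k\rangle_B$ of [K1].

**Theorem 4.1.** *Assume (2.1).*

(i) *Let $v\in\widehat{\mathcal F}_{l,k}$ be an eigenvector of $T_B$. Then its eigenvalue is $\Lambda_\xi$ for some $n\ge0$ and some admissible $\xi$, unique up to permutations and inversions of the $\xi_i$. Moreover $l=l(m)$ for a unique $m$ with $|m|=n$.*

(ii) *For every admissible $\xi$, the eigenspace of $\Lambda_\xi$ in $\widehat{\mathcal F}_{k-n\bar\epsilon_N,k}$ is one-dimensional and is spanned by $|\xi\rangle_B$. In particular, every regular solution of $T_B(u)v=v$ in $\widehat{\mathcal F}_{k,k}$ is a multiple of $|k\rangle_B$.*

**Theorem 4.2.** *Assume in addition that $(b_1,\dots,b_N)$ is generic, as holds for almost every real $k$. Let $\xi$ be admissible and $|m|=n$. The eigenspace of $\Lambda_\xi$ in $\widehat{\mathcal F}_{l(m),k}$ has dimension*
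$$d_m=\frac{n!}{m_1!\cdots m_N!},$$
*where $d_m=0$ if some $m_\mu<0$. The total multiplicity of $\Lambda_\xi$ is $N^n$.*

*The eigenspace has a basis whose components are Laurent polynomials in $\xi$. This basis is obtained from the excitations $\Psi_{\nu_1}(\xi_1)\cdots\Psi_{\nu_n}(\xi_n)|k\rangle_B$, taken as formal series in $\xi$, by an invertible matrix depending on $\xi$.*

The main theorem of [K1] is the existence statement of Theorem 4.1(ii) for $n=0$. The eigenvalue $\chi(\xi/z)\chi(1/\xi z)$ of one excitation $\Psi^*(\xi)$ in [K1] corresponds to the string $\xi_a=-x^{N-2a}\xi$, $1\le a\le N-1$.

### 4.2 Proof

We prove five propositions and then Theorem 4.1. For $m\in\mathbb Z^N$ and a formal series $\lambda(z)=1+\sum_{s>0}\lambda_sz^{-s}$, define on $\mathcal F_{l(m),k}$
$$A_\mu(z)=\frac{z^{m_\mu}\Phi_\mu(z)}{\lambda(z)H_\mu(z)}=\sum_sA_{\mu,s}z^{-s}.$$
Consider the linear system
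$$\langle f|(A_{\mu,s}-A_{\mu,-s})|v\rangle=0\qquad(\langle f|\in\mathcal F^*,\ 1\le\mu\le N,\ s\ge1).\tag{4.1}$$
Each equation involves finitely many components of $v$. For homogeneous $\langle f|$,
$$\langle f|(A_{\mu,s}-A_{\mu,-s})=\langle f|\Phi_{\mu,s+m_\mu}+(\text{terms of degree}<\deg f+s+m_\mu).\tag{4.2}$$

We also put $\Pi_\lambda(z)=\prod_{a=1}^N\lambda(x^{N+1-2a}z)^{-1}$. Taking logarithms shows that $\Pi_\lambda$ determines $\lambda$. Since $\log\tau(z)=\sum_{s>0}[s]_xz^s/(s[Ns]_x)$, we have
$$\Pi_{\lambda_\xi}(z)=\prod_{i=1}^n(1-\xi_i/z)(1-1/\xi_iz).\tag{4.3}$$

**Proposition 4.3.** *A regular $v\ne0$ in $\widehat{\mathcal F}_{l,k}$ is an eigenvector if and only if it solves (4.1) for some $m$ with $l=l(m)$ and some $\lambda$ that is holomorphic and without zeros in $|z|\ge1$. In that case*
$$\Lambda(u)=z^{2|m|/N}\lambda(1/z)/\lambda(z),$$
*and $\Lambda$ determines $|m|$ and $\lambda$.*

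*Proof.* Choose any $m$ with $l=l(m)$. Put $\ell=z^{-2|m|/N}\Lambda$ and $a_\mu(z)=z^{m_\mu}H_\mu(z)^{-1}\Phi_\mu(z)v$. By (2.2) and (3.3), equation (2.4) reads
$$a_\mu(1/z)=\ell\,a_\mu(z)\qquad(|z|=1).$$
By the first inversion relation, the vectors $a_\mu(z)$ never all vanish. Hence $\ell$ is a single-valued analytic function of $z$ on the circle, with $\ell(z)\ell(1/z)=1$ and $\ell(\pm1)=1$. It follows that
$$\ell(z)=z^d\exp\sum_{s>0}f_s(z^s-z^{-s}),\qquad d\text{ even}.$$
Adding $(d/2)(1,\dots,1)$ to $m$ does not change $l(m)$, and it makes $d=0$. With $\lambda(z)=\exp\sum f_sz^{-s}$, the equation says that $a_\mu(z)/\lambda(z)$ is symmetric. This is (4.1).

The steps can be reversed. The winding of $\Lambda$ determines $|m|$, and the Fourier coefficients of $\log\ell$ then determine $\lambda$. Q.E.D.

**Proposition 4.4.** *Let $a,b\in\mathbb C^\times$, and let $f$ be a symmetric Laurent polynomial. As series in $1/z$,*
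$$\oint_{|w|=|z|}\frac{dw}{2\pi iw}\,\kappa(w/z\,|\,a/b)\,\gamma(1/zw)\,(1-w^{-2})\frac{\eta(w|b/x)}{\eta(w|xa)}f(w)=\frac{\eta(z|b)}{\eta(z|a)}\tilde f(z),$$
*where $\tilde f$ is a symmetric Laurent polynomial.*

*Proof.* All coefficients are holomorphic in $a,b$. So we may assume $|b|<x$ and $|a|>p/x$, and take $|z|=1$. By linearity we may take $f=(bw^\pm/x)_d$. Put $(\beta_1,\dots,\beta_4)=(xz,\,xa/bz,\,b/x,\,p/xa)$. The integrand is $J(w)\Delta(w)$, where
$$J(w)=\frac{\prod_{i=1}^4\theta(\beta_iw)}{\theta(w^2)},\qquad\Delta(w)=\frac{(w^2)_\infty(w^{-2})_\infty}{(xzw^\pm)_\infty(xw^\pm/z)_\infty(bp^dw^\pm/x)_\infty(pw^\pm/xa)_\infty}.$$

Since $\beta_1\beta_2\beta_3\beta_4=p$, the function $J$ is elliptic. Its poles are simple and lie at fixed points of $w\to1/w$ on the elliptic curve. Hence $J(w)+J(1/w)$ is constant, and evaluation at $w=1/\beta_1$ gives $\theta(x^2a/b)\theta(bz)\theta(pz/a)$.

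As $\Delta$ is symmetric, it remains to use the Askey–Wilson integral [GR, §6.1]:
$$\oint_{|w|=1}\frac{dw}{2\pi iw}\frac{(w^2)_\infty(w^{-2})_\infty}{\prod_{i=1}^4(a_iw^\pm)_\infty}=\frac{2(a_1a_2a_3a_4)_\infty}{(p)_\infty\prod_{i<j}(a_ia_j)_\infty}\qquad(|a_i|<1).$$
Up to a factor independent of $z$, the result is
$$\frac{\theta(bz)\theta(pz/a)}{(bp^dz^\pm)_\infty(pz^\pm/a)_\infty}=\frac{\eta(z|b)}{\eta(z|a)}(bz^\pm)_d.$$
Q.E.D.

**Proposition 4.5.** *For admissible $\xi$, the vector $v=|\xi\rangle_B$ is regular. It solves (4.1) with $m=(0,\dots,0,n)$ and $\lambda=\lambda_\xi$.*

*Proof.* The appendix shows that
$$U_{j+}(z)v=h_j(z)U_{j-}(1/z)v,\qquad F_{j+}(w)v=g_j(w)F_{j-}(1/w)v,\tag{4.4}$$
$$g_j(w)=(1-w^{-2})\frac{\eta(w|x^{-j}b_{j+1})}{\eta(w|x^{2-j}b_j)}\,\Pi_{\lambda_\xi}(w)^{\delta_{j,N-1}}.$$
Therefore
$$\langle f|\Phi_\mu(z)|v\rangle=h_1(z)\oint\prod_{j<\mu}\frac{dw_j}{2\pi iw_j}\kappa(\zeta_j|y_j/y_\mu)\,\gamma(1/w_{j-1}w_j)\,g_j(w_j)\cdot f_0(z,w_1,\dots,w_{\mu-1}),$$
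where $f_0$ is a Laurent polynomial, symmetric in each variable.

Let $\mu<N$, so that $y_j/y_\mu=b_j/b_\mu$. Integrate over $w_{\mu-1},\dots,w_1$ in this order. For $w_j$ use Proposition 4.4 with $(a,b)=(x^{1-j}b_j,\,x^{1-j}b_\mu)$. For $j>1$, the resulting ratio of $\eta$'s combines with $g_{j-1}$ to give the integrand needed at the next step. The last step gives $h_1(z)\eta(z|b_\mu)/\eta(z|b_1)=\lambda_\xi(z)H_\mu(z)$, times a symmetric Laurent polynomial. This is (4.1).

For $\mu=N$, note that $\kappa(\zeta|p^{-n}Y)$ is a constant multiple of $\zeta^n\kappa(\zeta|Y)$. This produces an extra factor $(w_{N-1}/z)^n$. Since $w^n\Pi_{\lambda_\xi}(w)$ is symmetric, the same argument applies to $z^n\Phi_N(z)$.

To prove regularity, keep $v$ fixed and let the parameter $\pi$ of the operators vary. By (4.4), a matrix element of $\Phi_{\mu_L}(z_L)\cdots\Phi_{\mu_1}(z_1)v$ is an integral whose integrand is a product of:

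* the kernels $\kappa$, the functions $h_1$ and $g_j$, and a Laurent polynomial;
* contractions evaluated at $w'/w$, where $w'$ belongs to a factor $\Phi$ to the right of that containing $w$;
* contractions evaluated at $1/ww'$.

In $\Phi(z_a)$ take the contours $|w_j|=\varrho^j|z_a|$, with $\varrho$ slightly less than $1/x$. The poles of $h_1$ lie in $|z|<1$, and those of $g_j$ lie in $|w|<x^{-j}$. By (A.1), all the series in the integrand converge near the chamber. So the matrix element converges there, locally uniformly in $\pi$.

Suppose that no $[\pi_{\mu\nu}+i]$ with $\mu\neq\nu$, $i\in\mathbb Z$, $|i|\le L$ vanishes. We sort the arguments into radial order by the commutation relation. By (W1), the matrix element extends holomorphically to a neighbourhood of $\Omega_L$, so its Laurent series converges there. Any other $\pi$ is the centre of a small circle of values of this kind. The Laurent coefficients are holomorphic in $\pi$, so their Cauchy estimates on the circle also hold at the centre. Q.E.D.

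**Proposition 4.6.** *For $m=(0,\dots,0,n)$ and any $\lambda$, the solution space of (4.1) has dimension at most one.*

*Proof.* By (4.2) and induction on degree, it suffices that the spaces $\mathcal F^*\Phi_{\mu,s}$ $(\mu<N,\ s\ge1)$ span the part of $\mathcal F^*$ of positive degree. Dually, we show that a nonzero $v_0\in\mathcal F$ killed by these modes is a multiple of $|0\rangle$.

Suppose that $v_0$ is killed by the positive modes of $\omega^i$ for all $i<\mu$. Then the annihilation part of the normal product in (3.1) acts on $v_0$ as $U_{\mu+}(w_{\mu-1})$. Write $U_{\mu+}(w)v_0=\sum_{i=0}^sv_iw^{-i}$ with $v_s\ne0$. The lowest power of $z$ in (3.1) gives
$$\Phi_{\mu,s}v_0=\prod_{j<\mu}\kappa_s(b_j/b_\mu)\,v_s.$$
By (2.1), $Y=b_j/b_\mu$ satisfies $p<|Y|<1/p$ and $Y\neq1$. So $\kappa_s(Y)\ne0$ for $s\ge1$, by (3.2). Hence $s=0$, and the positive modes of $\omega^\mu$ also kill $v_0$. Induction on $\mu$ finishes the proof. Q.E.D.

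For the last proposition, let $\mathcal A_I:\mathcal V_I\to\mathbb C$ be the alternating sum. Let $\bar{\mathsf g}$ be the involution $(u_j,\dots,u_1)\mapsto(-u_1,\dots,-u_j)$, and put $\mathbf u_j(u)=(u-\frac{j-1}2,\dots,u+\frac{j-1}2)$. Then $\bar{\mathsf g}\,\mathbf u_j(u)=\mathbf u_j(-u)$.

**Proposition 4.7.** (i) *Let $v$ be an eigenvector with data $(m,\lambda)$, and put $n=|m|$. The $\mathcal V_I$-valued function*
$$G_{\mu_j\cdots\mu_1}(\mathbf u)=\prod_{a=1}^j\frac{z_a^{n/N}}{\lambda(z_a)}\;\langle f|\phi_{\mu_j}(u_j)\cdots\phi_{\mu_1}(u_1)|v\rangle$$
*extends meromorphically to $\mathbb C^j$. It satisfies $G(\mathbf u)=M_{\mathsf g}(\mathbf u)G(\mathsf g^{-1}\mathbf u)$ for every signed permutation $\mathsf g$.*

(ii) *We have $\mathcal A_IM_{\bar{\mathsf g}}(\mathbf u_j(u))=K_I(u)\mathcal A_I$, where $K_I(u)$ is a power of $z$ times $H_I(z)/H_I(1/z)$. For $j=N$ we have $K_I=1$.*

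*Proof.* (i) The function $G$ is holomorphic on a tube around the chamber. Near the wall $\operatorname{Re}u_1=0$, the relation for $\mathsf s_0$ holds by (2.4) and Proposition 4.3. Near the other walls, the relations for the $\mathsf s_i$ are the commutation relations.

Define $G$ on the image of the chamber under $\mathsf g$ by the asserted formula. For a point of the chamber, the stabilizer of $\operatorname{Re}\mathbf u$ is generated by the simple reflections that fix it. So by (2.3) the definitions agree near common points.

(ii) The matrix $M_{\bar{\mathsf g}}$ is a product of factors $K(u_a)$ and $W_i(u_a+u_b)$, so it can be restricted to the line $\mathbf u_j(u)$. On this line, $\bar{\mathsf g}\mathsf s_{j-i}=\mathsf s_i\bar{\mathsf g}$ and (2.3) give
$$M_{\bar{\mathsf g}}(\mathbf u)\overline W_{j-i}(-1)=\overline W_i(-1)M_{\bar{\mathsf g}}(\mathsf s_i\mathbf u).$$
By (W2), the kernel of $\mathcal A_I$ is the sum of the images of the $\overline W_i(-1)$. Thus $M_{\bar{\mathsf g}}$ preserves this kernel, and the scalar $K_I$ exists.

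For $I=\{1,\dots,j\}$, apply (i) to $v=|k\rangle_B$ and $\langle f|=\langle0|$. By fusion and (4.4), $\mathcal A_IG(\mathbf u_j(u))$ is a nonzero constant times $z^eH_I(z)$. Hence $K_I=z^{2e}H_I(z)/H_I(1/z)$, which is $1$ for $j=N$. For other $I$, permute $c_1,\dots,c_N$. Condition (2.1) is preserved, and $W$, $K$ and $H_I$ are merely relabelled. Q.E.D.

*Proof of Theorem 4.1.* Part (ii) follows from Propositions 4.3, 4.5 and 4.6.

For (i), take $(m,\lambda)$ from Proposition 4.3 and put $n=|m|$. Choose $\langle f|$ with $\langle f|v\rangle\ne0$, and put $Z(u)=\mathcal A_{\{1,\dots,N\}}G(\mathbf u_N(u))$. By fusion,
$$Z(u)=C\,z^n\,\Pi_\lambda(z),\qquad C\ne0,\qquad\operatorname{Re}u\le-\tfrac{N-1}2.\tag{4.5}$$
By Proposition 4.7, $Z$ is meromorphic on $\mathbb C$ and $Z(-u)=Z(u)$.

We show that $Z$ has no pole in the strip $-\frac{N-1}2\le\operatorname{Re}u\le0$. The arguments of $G$ are $u_a=u+\frac{N+1}2-a$. Choose $j$ with $0\le\operatorname{Re}u_j<1$; then $1\le j<N$. Reflect the last $j$ arguments and expand the alternating sum:
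$$Z(u)=\sum_{|I|=j}\pm K_I\big(u_j+\tfrac{j-1}2\big)\,(\mathcal A_{I^c}\otimes\mathcal A_I)\,G(u_N,\dots,u_{j+1},-u_1,\dots,-u_j).$$
All the arguments of $G$ now have real part in $[1-N,0]$. So the point lies in $\Omega_N$, where $G$ is holomorphic. The multiplicative argument $z'$ of $K_I$ satisfies $x^{j+1}<|z'|\le x^{j-1}$, so $K_I$ is holomorphic there by (H).

Thus $Z$ is entire. By (4.5), $Z/C$ is a holomorphic symmetric function of $z\in\mathbb C^\times$, asymptotic to $z^n$ at infinity. This forces $n\ge0$ and
$$z^n\Pi_\lambda(z)=\prod_{i=1}^n(z+z^{-1}-\xi_i-\xi_i^{-1})$$
for some $\xi$. The left side has no zero in $|z|\ge x^{1-N}$, so $\xi$ is admissible. By (4.3), $\lambda=\lambda_\xi$, and hence $\Lambda=\Lambda_\xi$. The uniqueness statements follow from Proposition 4.3. Q.E.D.

## 5 Multiplicity

In this section $b$ is generic, and we prove Theorem 4.2. Fix $m$ with $|m|=n\geq0$.

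We treat the coefficients of $\lambda$ as indeterminates. Put $\mathcal S=\mathbb C[\lambda_1,\lambda_2,\dots]$, with $\deg\lambda_s=s$. Write $\Pi_\lambda(z)=1+\sum\Pi_sz^{-s}$ and put $\mathcal R=\mathbb C[\Pi_1,\dots,\Pi_n]$. Let $\mathcal M$ be the quotient of the $\mathcal S$-module $\mathcal S\otimes\mathcal F^*$ by the elements $\langle f|(A_{\mu,s}-A_{\mu,-s})$. For numerical $\lambda$, the solution space of (4.1) is dual to the fibre of $\mathcal M$ at $\lambda$.

**Proposition 5.1.** *The module $\mathcal M$ is generated over $\mathcal R$ by at most $d_m$ elements.*

*Proof.* Let $\mathcal J\subset\mathcal S\otimes\mathcal F^*$ be the graded submodule generated by $\Pi_1\mathcal F^*,\dots,\Pi_n\mathcal F^*$ and by the coefficients of $z^{-s}$, $s>m_\mu$, in $\lambda(z)^{-1}\langle f|\bar\Phi_\mu(z)$. Up to nonzero constants, these coefficients are the top-degree parts of the relations of $\mathcal M$. By induction on degree, it suffices to show that $\mathcal J$ has codimension at most $d_m$.

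In each degree, $\mathcal J$ is spanned by finitely many vectors. By (3.4), their coordinates are rational functions of the $y_i/y_{i+1}$ over $\mathbb Q(x)$, regular at the origin. The rank at a generic point is at least the rank at the origin. So we may compute at the origin.

There (3.4) is evaluation at $\zeta_j=1/x$, and
$$\bar\Phi_\mu(z)={:}U_\mu(x^{1-\mu}z)\,U_{\mu-1}(x^{-\mu}z)^{-1}{:},\qquad U_0=U_N=1.$$
Identify $\mathcal S\otimes\mathcal F^*$ with the polynomial ring in the $\lambda_s$ and the $\omega^j_s$, $s>0$. Put
$$e_\mu(z)=\lambda(z)^{-1}\bar\Phi_{\mu+}(z)=\sum_{s\ge0}e_{\mu,s}z^{-s}.$$
Since $\langle f|\bar\Phi_{\mu-}(z)^{-1}$ is a polynomial in $z$, the submodule $\mathcal J$ contains the ideal generated by the $e_{\mu,s}$ with $s>m_\mu$. If some $m_\mu<0$, this ideal contains $e_{\mu,0}=1$, and we are done.

Otherwise, use the telescoping product
$$\prod_{\mu=1}^Ne_\mu(x^{2\mu-N-1}z)=\Pi_\lambda(z).$$
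It recovers $\lambda$, and then all the $\omega^j_s$, from the $e_{\mu,s}$. So the $e_{\mu,s}$ generate the ring. The quotient by $\mathcal J$ is therefore a quotient of the ring generated by the coefficients of $N$ polynomials in $1/z$, of degrees at most $m_\mu$ and with constant term $1$, subject to their product being $1$. This is the cohomology ring of the partial flag variety of type $(m_1,\dots,m_N)$, which has dimension $d_m$ [Bo]. Q.E.D.

Now suppose that all $m_\mu\ge0$. Let the $\xi_i$ be indeterminates, and consider the integral domain
$$\mathcal O=\mathbb C[[\xi_2/\xi_1,\dots,\xi_n/\xi_{n-1},1/\xi_n]][\xi_1^{\pm1},\dots,\xi_n^{\pm1}].$$
There are $d_m$ words $\nu=(\nu_1,\dots,\nu_n)$ in which each letter $\mu$ occurs $m_\mu$ times. For each of them, the vector
$$v_\nu=\Psi_{\nu_1}(\xi_1)\cdots\Psi_{\nu_n}(\xi_n)|k\rangle_B$$
has components in $\mathcal O$. Repeated use of Proposition 3.1 gives
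$$\prod_{a=1}^L\frac{z_a^{m_{\mu_a}}}{\lambda_\xi(z_a)}\;\Phi_{\mu_L}(z_L)\cdots\Phi_{\mu_1}(z_1)\,v_\nu=C(\xi)\,\frac{\Psi_{\nu_1}(\xi_1)\cdots\Psi_{\nu_n}(\xi_n)\,\Phi_{\mu_L}(z_L)\cdots\Phi_{\mu_1}(z_1)|k\rangle_B}{\prod_{a,i}\tau(z_a/\xi_i)\,\tau(1/z_a\xi_i)},\tag{5.1}$$
where $C(\xi)$ is a monomial. Multiplication and division by the factors $\tau$ are legitimate at each step. Indeed, a matrix element is always a monomial times a power series in the ratios of consecutive variables and the inverse of the last one.

**Proposition 5.2.** *The vectors $v_\nu$ solve (4.1) with $\lambda=\lambda_\xi$, and they are linearly independent over $\mathcal O$.*

*Proof.* Take $L=1$ in (5.1) and divide by $H_\mu(z)$. The right side is then symmetric in $z$, by Proposition 4.5. This gives (4.1).

For independence, first replace $|k\rangle_B$ by $|0\rangle$ and put the ratios $y_i/y_{i+1}$ at the origin. Then $\Psi_\mu(\xi)={:}V(\xi)\prod_{j\ge\mu}E_j(x^{j-N}\xi){:}$. Each word gives a nonzero multiple of the exponential of a linear form in the creation operators. These forms are distinct already in degree one, so the exponentials are independent.

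Hence there are monomials $\langle f_1|,\dots,\langle f_{d_m}|$ such that
$$\det\big(\langle f_a|\Psi_{\nu_1}(\xi_1)\cdots\Psi_{\nu_n}(\xi_n)|0\rangle\big)_{a,\nu}\ne0.$$
The coefficients of this determinant are rational in the ratios over $\mathbb Q(x)$, and regular at the origin. So it remains nonzero for generic $b$. It is the part of highest total degree in $\xi$ of $\det(\langle f_a|v_\nu\rangle)$, which is therefore nonzero. Q.E.D.

*Proof of Theorem 4.2.* By Proposition 4.3, the eigenspace consists of the regular solutions of (4.1) with $\lambda=\lambda_\xi$. If some $m_\mu<0$, it vanishes by Proposition 5.1. Suppose that all $m_\mu\ge0$.

We first count the solutions. The substitution $\lambda\mapsto\lambda_\xi$ makes $\mathcal O$ an $\mathcal S$-algebra. By (4.3), it identifies $\mathcal R$ with the ring of Laurent polynomials invariant under permutations and inversions of the $\xi_i$, and it maps $\mathcal S$ onto this ring. The $v_\nu$ define an $\mathcal S$-linear map $\mathcal M\to\mathcal O^{d_m}$.

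Let $\Gamma$ be the matrix of values of the $v_\nu$ on the generators given by Proposition 5.1. By Proposition 5.2, $\Gamma$ has rank $d_m$. So there are exactly $d_m$ generators, and $\det\Gamma\ne0$. It follows that $\mathcal M$ is free over $\mathcal R$ and embeds in $\mathcal O^{d_m}$. In particular, $\lambda$ acts on $\mathcal M$ as $\lambda_\xi$.

The coordinate functionals of this free module are vectors $v^{(1)},\dots,v^{(d_m)}$ with components in $\mathcal R$, and
$$v_\nu=\sum_a\Gamma_{\nu a}v^{(a)}.$$
At every numerical $\xi\in(\mathbb C^\times)^n$, their values form a basis of the solutions of (4.1).

It remains to prove that these values are regular. Let $\mathcal C$ be the space of series in $z_1,\dots,z_L$ that converge absolutely near $\Omega_L$. Fix $\langle f|$. Let $X_\nu$ be the corresponding matrix element of (5.1), and let $X$ be that of its left side with some $v^{(a)}$ in place of $v_\nu$. By Cramer's rule, $(\det\Gamma)X$ is an $\mathcal O$-linear combination of the $X_\nu$.

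Since $|k\rangle_B$ is regular, the right side of (5.1) shows that $X_\nu$ is a monomial in $\xi$ times a power series in $\xi_2/\xi_1,\dots,1/\xi_n$ with coefficients in $\mathcal C$. The same then holds for $(\det\Gamma)X$. Hence the coefficients of all monomials in the $z$'s in $X$ have uniformly bounded degree in $\xi_1$. They lie in $\mathcal R$, so their degrees in every $\xi_i^{\pm1}$ are uniformly bounded. Thus $X$ is a Laurent polynomial in $\xi$, whose coefficients are series in the $z$'s.

Let $\psi$ be any linear functional on such series that vanishes on $\mathcal C$. Then $(\det\Gamma)\psi(X)=0$ in $\mathcal O$, so $\psi(X)=0$. Therefore all coefficients of $X$ lie in $\mathcal C$. For admissible $\xi$, the factors $\lambda_\xi(z_a)$ also converge near $\Omega_L$. So $v^{(a)}$ is regular at $\xi$.

Finally, by Theorem 4.1(i), $\Lambda_\xi$ occurs only in the sectors $l(m)$ with $|m|=n$, and $\sum_{|m|=n}d_m=N^n$. Q.E.D.

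## Appendix. Some formulae

Write $O(z)O'(w)=\langle OO'\rangle(w/z)\,{:}O(z)O'(w){:}$. For our operators $\langle OO'\rangle=\langle O'O\rangle$, and
$$\begin{aligned}
&\langle U_jU_j\rangle=\varphi_j(\zeta)=\exp\Big(-\sum_{s>0}\sigma_s\frac{[js]_x[(N-j)s]_x}{[s]_x[Ns]_x}\frac{\zeta^s}s\Big),\qquad\varphi_1=\varphi,\\
&\langle U_1F_1\rangle=\langle F_jF_{j\pm1}\rangle=\gamma(\zeta),\qquad\langle F_jF_j\rangle=(1-\zeta)\frac{(x^2\zeta)_\infty}{(t\zeta)_\infty},\qquad\langle U_1V\rangle=\tau(\zeta),\\
&\langle U_1E_1\rangle=\langle F_{N-1}V\rangle=\langle F_jE_{j\pm1}\rangle=1-\zeta,\qquad\langle F_jE_j\rangle=\frac1{(1-x\zeta)(1-\zeta/x)}.
\end{aligned}\tag{A.1}$$
The remaining contractions of $U_1$ or $F_i$ with $F_j$, $E_j$ or $V$ equal $1$.

We derive (4.4). The vector $v=|\xi\rangle_B$ satisfies $(\omega^j_s+\omega^j_{-s})v=D_j(s)v$. Suppose that $O$ has modes $a_s=\sum_jn_j(s)\omega^j_s$, with $n_j(s)=n_j(-s)$. The Baker–Campbell–Hausdorff formula gives
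$$O_-(1/z)^{-1}O_+(z)\,v=\langle OO\rangle(z^{-2})^{1/2}\exp\Big(\sum_{s>0}\sum_jn_j(s)D_j(s)\frac{z^{-s}}s\Big)v.$$
For $O=U_j$ the scalar is $h_j$. For $O=F_j$, with $h_0=h_N=1$, it is
$$\frac{h_{j-1}(w)h_{j+1}(w)}{h_j(xw)h_j(w/x)}\exp\Big(-\sum_{s>0}\sigma_s\frac{[(N+1)s]_x}{[Ns]_x}\frac{w^{-2s}}s\Big).\tag{A.2}$$
The factors $\lambda_\xi$ in (A.2) cancel for $j<N-1$, and they give $\Pi_{\lambda_\xi}(w)$ for $j=N-1$.

For the other factors, use $\log H_{\{1,\dots,j\}}(z)=\sum_{s>0}\big(\mathsf e_j(s)z^{-2s}+\mathsf o_j(s)z^{-s}\big)/s$, where
$$(1-p^s)\,\mathsf o_j(s)=\mathsf b_j-\frac{[js]_x}{[Ns]_x}\mathsf b_N,\qquad\mathsf b_j=\sum_{\nu\le j}\big((x^{1-j}b_\nu)^s-(x^{j-1}p/b_\nu)^s\big).$$
These coefficients satisfy
$$\mathsf e_{j-1}+\mathsf e_{j+1}-(x^{2s}+x^{-2s})\mathsf e_j=\frac{[(r-N-1)s]_x[s]_x}{[rs]_x[Ns]_x}=\sigma_s\frac{[(N+1)s]_x}{[Ns]_x}-1,$$
$$\mathsf o_{j-1}+\mathsf o_{j+1}-(x^s+x^{-s})\mathsf o_j=\frac{(x^{-j}b_{j+1})^s-(x^jp/b_{j+1})^s-(x^{2-j}b_j)^s+(x^{j-2}p/b_j)^s}{1-p^s}.$$
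The first identity gives the factor $1-w^{-2}$ in (A.2), and the second gives $\eta(w|x^{-j}b_{j+1})/\eta(w|x^{2-j}b_j)$. So (A.2) equals $g_j(w)$.
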